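\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pn}[1]{\llbracket#1\rrbracket}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\sg}{\mathbb{D}}
\newcommand{\be}{\bar\eta}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}_{2N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diverge}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
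\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\title[Viscous surface waves: a short proof]{A short proof of global well-posedness and anisotropic decay for viscous surface waves without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a horizontally infinite layer of viscous incompressible fluid with a flat rigid bottom and a free upper surface, subject to gravity but not to surface tension. Y.~Wang (\emph{Adv. Math.} 374 (2020), 107330) proved that small data give global solutions in $2D$ and $3D$, with no condition on the low frequencies. We give a short proof of this theorem, including the anisotropic decay rates. The known arguments rest on a nonlinear cancellation in the bulk and on tables of interpolation exponents that depend on the dimension. We use neither. The highest derivatives of the flattening map concentrate at the free surface, so they see only the trace of the velocity gradient, and this trace is controlled by horizontal derivatives. Boundedness and decay then come from a single energy inequality, used with two values of a parameter.
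\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}
Let $d=2$ or $3$ and $b>0$, and write $y=(y_h,y_d)\in\mathbb R^{d-1}\times\mathbb R$. At time $t$ the fluid fills the layer
\[
\Omega(t)=\{y\in\mathbb R^d\mid -b<y_d<\eta(y_h,t)\},
\]
whose top $\Sigma(t)$ is free and whose bottom $\Sigma_b$ is fixed. We normalize viscosity and gravity to $1$ and subtract the hydrostatic and atmospheric parts from the pressure. The velocity $u$, the pressure $p$ and the height $\eta$ then obey
\begin{equation}\label{euler}
\begin{cases}
\dt u+u\cdot\nabla u+\nabla p-\Delta u=0,\quad \diverge u=0&\text{in }\Omega(t)\\
(pI_d-\sg u)\cN=\eta\cN,\quad \dt\eta=u\cdot\cN&\text{on }\Sigma(t)\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
Here $\sg u=\nabla u+(\nabla u)^T$, $D$ is the horizontal gradient, and $\cN=(-D\eta,1)$.

\subsection{Reformulation in flattening coordinates}
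Put $\Omega=\mathbb R^{d-1}\times(-b,0)$ and $\Sigma=\{x_d=0\}$. Let $\be=\cP\eta$ be the Poisson extension \eqref{poisson} of $\eta$. Beale's map \cite{B2} from $\Omega$ to $\Omega(t)$ is $x\mapsto(x_h,x_d+\varphi)$, where
\[
\varphi=\tilde b\,\be,\qquad \tilde b=1+x_d/b.
\]
Its Jacobian is $J=1+\p_d\varphi$. We set
\[
K=J^{-1},\qquad
\cA=\begin{pmatrix}I_{d-1}&-KD\varphi\\0&K\end{pmatrix},\qquad
(\nabla_\cA)_i=\cA_{ij}\p_j,\qquad \dt^\cA=\dt-K\dt\varphi\,\p_d,
\]
and form $\diverge_\cA$, $\Delta_\cA$, $\sg_\cA$ from $\nabla_\cA$. The pull-back of \eqref{euler} is
\begin{equation}\label{geo}
\begin{cases}
\dt^\cA u+u\cdot\nabla_\cA u+\nabla_\cA p-\Delta_\cA u=0,\quad \diverge_\cA u=0&\text{in }\Omega\\
(pI_d-\sg_\cA u)\cN=\eta\cN,\quad \dt\eta=u\cdot\cN&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b\\
(u,\eta)|_{t=0}=(u_0,\eta_0).
\end{cases}
\end{equation}

\subsection{Previous results}
The local theory of \eqref{euler} begins with Beale \cite{B1}. With surface tension, small solutions are global \cite{B2} and decay algebraically \cite{BN}. Without it, global existence was studied by Sylvester \cite{S} and by Tani and Tanaka \cite{TT}, and decay in the periodic setting by Hataya \cite{H} and by Guo and Tice \cite{GTper}.

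In the infinite $3D$ layer, Hataya and Kawashima \cite{HK} announced a global result for $\eta_0\in L^1$. Guo and Tice \cite{GTinf} proved one for data in a negative Sobolev space, using their local theory \cite{GTlwp} and a two-tier energy method. Gui \cite{G} gave a Lagrangian treatment, also under a low frequency hypothesis. Wang \cite{W} removed this hypothesis and covered $2D$. His proof cancels the worst bulk term by means of Alinhac's good unknowns \cite{A}, and it exploits the faster decay of $\nabla u$ on $\Sigma$.

The closest later work, and the simplest argument we know of, is that of Sun and Wang \cite{SW} on compressible fluids. They obtain the cancellation by commuting with the Eulerian derivatives $\nabla_\cA$, and they close their estimates with time-weighted dissipation bounds. They remark that their method also applies to \eqref{geo}. Like \cite{GTinf,W}, it needs tables of interpolation exponents for the solution and for the nonlinear terms.

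Our purpose is to prove the full theorem of \cite{W} without the cancellation and without the tables.

\section{Main results}

\subsection{Statement of the results}
The norms of $H^k(\Omega)$ and $H^s(\Sigma)$ are written $\norm{\cdot}_k$ and $\abs{\cdot}_s$. The initial values of time derivatives are computed from \eqref{geo}, and the compatibility conditions are the $2N$ conditions of \cite{GTlwp}. The functionals of \cite{W} are
\begin{align*}
\mathfrak E_{2N}&=\sum_{j=0}^{2N}\norm{\dt^ju}_{4N-2j}^2+\sum_{j=0}^{2N-1}\norm{\dt^jp}_{4N-2j-1}^2+\abs{\eta}_{4N-1}^2+\sum_{j=1}^{2N}\abs{\dt^j\eta}_{4N-2j}^2,\\
\mathfrak D_{2N}&=\norm{u}_{4N}^2+\sum_{j=1}^{2N}\norm{\dt^ju}_{4N-2j+1}^2+\norm{\nabla p}_{4N-2}^2+\sum_{j=1}^{2N-1}\norm{\dt^jp}_{4N-2j}^2\\
&\quad+\abs{D\eta}_{4N-5/2}^2+\abs{\dt\eta}_{4N-3/2}^2+\sum_{j=2}^{2N+1}\abs{\dt^j\eta}_{4N-2j+5/2}^2,\\
\mathbb E_{2N}&=\abs{\eta}_{4N}^2,\qquad \cF=\abs{\eta}_{4N+1/2}^2,\\
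\mathbb D_{2N}&=\norm{u}_{4N+1}^2+\norm{\nabla p}_{4N-1}^2+\abs{D\eta}_{4N-3/2}^2+\abs{\dt\eta}_{4N-1/2}^2,
\end{align*}
and, with $n=2(N+2)$,
\begin{align*}
\mathfrak E_{N+2,2}&=\norm{Du_h}_{n-1}^2+\norm{u_d}_n^2+\norm{\nabla^3u}_{n-3}^2+\sum_{j=1}^{N+2}\norm{\dt^ju}_{n-2j}^2+\norm{\nabla^2p}_{n-3}^2+\norm{\p_dp}_{n-2}^2\\
&\quad+\sum_{j=1}^{N+1}\norm{\dt^jp}_{n-2j-1}^2+\abs{D^2\eta}_{n-2}^2+\sum_{j=1}^{N+2}\abs{\dt^j\eta}_{n-2j}^2.
\end{align*}
Fix $\vartheta>0$ and $\kappa_3\in(0,1)$, let $\kappa_2=1/2$, and put
\begin{align*}
\mathcal G_{2N}(T)&=\sup_{[0,T]}\mathfrak E_{2N}+\sup_{[0,T]}\frac{\mathbb E_{2N}}{(1+t)^{\vartheta}}+\sup_{[0,T]}\frac{\cF}{(1+t)^{1+\vartheta}}+\sup_{[0,T]}(1+t)^2\mathfrak E_{N+2,2}\\
&\quad+\int_0^T\Big(\mathfrak D_{2N}+\frac{\mathbb E_{2N}}{(1+t)^{1+\vartheta}}+\frac{\mathbb D_{2N}}{(1+t)^{\vartheta+\kappa_d}}+\frac{\cF}{(1+t)^{2+\vartheta}}\Big)dt.
\end{align*}

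\begin{thm}\label{main}
Let $d=2,3$ and $N\ge3$. There is $\varepsilon_0>0$ with the following property. If $(u_0,\eta_0)$ satisfies the compatibility conditions and $\cI:=\mathfrak E_{2N}(0)+\cF(0)\le\varepsilon_0$, then \eqref{geo} has a unique solution on $[0,\infty)$. It satisfies
\begin{equation}\label{main1}
\mathcal G_{2N}(\infty)\ls\cI
\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{main2}
(1+t)^{2-\kappa_d}\norm{u_h}_{C^2(\bar\Omega)}^2+(1+t)^2\big(\norm{Du_h}_{C^1(\bar\Omega)}^2+\abs{\p_du_h}_{C(\Sigma)}^2+\norm{u_d}_{C^2(\bar\Omega)}^2\big)\ls\cI .
\end{equation}
\end{thm}

\begin{remark}
For $N\ge5$ this is \cite[Theorem 2.1]{W}. The proof also gives
\[
\sup_{t\ge0}\Big(\mathbb E_{2N}+\frac{\cF}{1+t}\Big)+\int_0^\infty\norm{u}_{4N+1}^2\,dt\ls\cI .
\]
The bound on the supremum was announced in a remark of \cite{SW}. In the estimates proved in \cite{W,SW}, the integral of $\norm{u_h}_{4N+1}^2$ carries a decaying weight.
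\end{remark}

\subsection{Strategy of the proof}
The norm $\cF$ is controlled only through a transport equation and may grow like $1+t$. It enters the energy estimates through the product $\nabla u\,\nabla^{4N+1}\be$. The obvious bound for the squared $L^2$ norm of this product is $\norm{\nabla u}_{L^\infty(\Omega)}^2\cF$, and the shear $\p_du_h$ decays too slowly for that to be integrable. This is the term that is cancelled in \cite{W,SW}.

Our first observation is that the term is harmless as it stands. Write $\nabla u=\nabla u|_\Sigma+O(x_d)$. Multiplying a Poisson integral by $x_d$ gains one derivative, so the $O(x_d)$ part does not involve $\cF$. On $\Sigma$, the boundary conditions bound $\nabla u$ by $Du$. Hence $\cF$ appears only with the factor $\cK=\norm{Du}_2^2$.

The second observation concerns decay. Let $\cE_0,\cD_0$ be the full energy and dissipation. Let $\cE_2,\cD_2$ be their lower order analogues, in which every term carries $\dt$ or $D^2$. The earlier proofs bound the nonlinear terms at the lower level by the lower dissipation times a small factor, which is what requires the tables. We allow the additional error $\cD_0\cE_2$. The Leibniz rule produces it directly, and Gronwall's lemma removes it.

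One computation then treats both levels and both dimensions. Up to equivalent energies, we obtain
\begin{gather*}
\frac d{dt}\cE_0+\cD_0\ls\cK\cF,\qquad \frac d{dt}\sqrt{\cF}\ls\sqrt{\cD_0}+\sqrt{\cK\cF},\\
\frac d{dt}\cE_2+\cD_2\ls\cD_0\cE_2,\qquad \cK+\cE_2\ls\sqrt{\cD_0\cD_2}.
\end{gather*}
The second line shows that $\int(1+t)\cK\,dt$ is small, and this closes the first line. The anisotropic rates are read off afterwards from the Stokes estimate.

Several ingredients are borrowed. The two tiers, the minimal derivative count and the integration by parts in time for the pressure come from \cite{GTinf}. The special role of $\nabla u|_\Sigma$ was found in \cite{W}, and the use of time-weighted dissipation integrals follows \cite{SW}. The solenoidal field $v$ below is from \cite{B2}. Subtracting an extension of $\eta$ from the pressure is a familiar device (compare \cite{G}), and the gain of a derivative from the factor $x_d$ is classical. The results we quote are the local theory and the standard inequalities stated in Appendix~\ref{app}.

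\subsection{Notation}
For $\beta\in\mathbb N^{1+d}$ let $\p^\beta=\dt^{\beta_0}\p_1^{\beta_1}\cdots\p_d^{\beta_d}$ and $\abs\beta=2\beta_0+\beta_1+\dots+\beta_d$. The letter $\alpha$ is reserved for \emph{tangential} indices, those with $\alpha_d=0$. For $\ell\in\{0,2\}$ we define, at each fixed time,
\[
\pn f_{k,\ell}^2=\sum_{\abs\beta\le k,\ \abs\beta-\beta_d\ge\ell}\norm{\p^\beta f}_0^2,\qquad \pn f_k=\pn f_{k,0}.
\]
Thus
\begin{equation}\label{equiv}
\pn f_k^2\sim\sum_{2j\le k}\norm{\dt^jf}_{k-2j}^2,\qquad \pn f_{k,2}\sim\pn{\dt f}_{k-2}+\pn{D^2f}_{k-2}.
\end{equation}
Repeated indices are summed, $(\nabla u)_{ij}=\p_ju_i$, and $(\diverge M)_i=\p_jM_{ij}$ for a matrix $M$. We write $\Lambda=(1-D\cdot D)^{1/2}$. The constants $c,C>0$ and those implicit in $\ls$ and $\sim$ depend only on $b,d,N,\vartheta,\kappa_d$.

\section{Preliminaries}

\subsection{Perturbed linear form}
Introduce
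\[
\cM=J\cA=\begin{pmatrix}JI_{d-1}&-D\varphi\\0&1\end{pmatrix},\qquad v=\cM^Tu,\qquad q=p-\be .
\]
We have $\p_j\cM_{ij}=0$ in $\Omega$ and $\cM e_d=\cN$ on $\Sigma$. Therefore
\begin{equation}\label{veq}
\diverge v=\cM:\nabla u=0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\Sigma_b,\qquad \dt\eta=v_d\ \text{ on }\Sigma .
\end{equation}
The momentum equation, multiplied by $J$, reads
\[
J\dt u-\dt\varphi\,\p_du+v\cdot\nabla u+\diverge\big((qI_d-\sg_\cA u)\cM\big)+\cM\nabla\be=0 .
\]
Hence
\begin{equation}\label{lin}
\begin{cases}
\dt u+\diverge(qI_d-\sg u-G^3)+\nabla\be=G^1,\quad \diverge u=G^2&\text{in }\Omega\\
(qI_d-\sg u-G^3)e_d=0&\text{on }\Sigma\\
u=0&\text{on }\Sigma_b,
\end{cases}
\end{equation}
where
\begin{gather*}
G^1=(1-J)\dt u+\dt\varphi\,\p_du-v\cdot\nabla u+(I_d-\cM)\nabla\be,\\
G^2=(I_d-\cM):\nabla u,\qquad G^3=(\sg_\cA u)\cM-\sg u+q(I_d-\cM).
\end{gather*}
We collect the nonlinear terms in $G=(G^1,G^2,G^3,\nabla G^2,\nabla G^3,v-u)$.

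A \emph{geometric coefficient} is a function of $\nabla\varphi$ that is analytic near $0$ and vanishes at $0$. Only finitely many will occur. A \emph{coefficient} is a geometric coefficient, or $\dt\varphi$, or a component of $v$. The formulas above show:
\begin{itemize}
\item Each entry of $G^1,G^2,G^3,v-u$ is a sum of products $aY$, where $a$ is a coefficient and $Y$ is an entry of $(u,\nabla u,\dt u,q,\nabla\be)$.
\item In $G^2$ and $G^3$, $a$ is geometric and $Y$ is an entry of $(\nabla u,q)$.
\end{itemize}
The letters $a$ and $Y$ keep this meaning below.

\subsection{Energy functionals}
The level $\ell\in\{0,2\}$ comes with the even order
\[
r=4N-\ell\ge10 .
\]
When $\ell=2$ is meant specifically, we write $m=4N-2$ for $r$. With sums over $\ell\le\abs\alpha\le r$, define
\begin{align*}
\bar\cE_\ell&=\sum\big(\norm{\pa u}_0^2+\abs{\pa\eta}_0^2\big),&
\cE_\ell&=\pn u_{r,\ell}^2+\pn q_{r-1,\ell}^2+\sum\abs{\pa\eta}_0^2,\\
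\bar\cD_\ell&=\sum\norm{\pa u}_1^2,&
\cD_\ell&=\pn u_{r+1,\ell}^2+\pn{(q,\nabla q,\nabla\be,v)}_{r-1,\ell}^2 .
\end{align*}
Clearly $\cE_2\le\cE_0$ and $\cD_2\le\cD_0$. By \eqref{P}, normal derivatives of $\be$ may be traded for horizontal ones, so
\begin{equation}\label{ebar}
\pn\be_{r,\ell}^2+\pn{\nabla^2\be}_{r-2}^2\ls\bar\cE_\ell\ls\cE_\ell,\qquad \cE_0\sim\mathfrak E_{2N}+\mathbb E_{2N}.
\end{equation}
The factors $Y$ therefore satisfy
\begin{equation}\label{Y}
\pn Y_{r-2,\ell}^2\ls\cE_\ell,\qquad \pn Y_{r-1,\ell}^2\ls\cD_\ell .
\end{equation}
If $Y$ is an entry of $(\nabla u,q)$, then $\nabla Y$ satisfies \eqref{Y} as well. All errors will be measured by
\[
\cR_\ell=\cE_0\cD_\ell+\cD_0\cE_\ell+\cK\norm{\nabla^r\be}_1^2,\qquad\text{where }\cK=\norm{Du}_2^2 .
\]

Until the end of Section~\ref{sec:apriori}, we consider a solution on $[0,T]$ with the regularity given by Theorem~\ref{lwp}, and we assume that
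\begin{equation}\label{small}
\cH(T):=\sup_{[0,T]}\cE_0+\int_0^T\cD_0\,dt\le\delta
\end{equation}
for a sufficiently small constant $\delta>0$.

\subsection{Trace and interpolation estimates}
The first lemma takes the place of the good unknowns.

\begin{lem}\label{layer}
For $f\in W^{1,\infty}(\Omega)$ and $k\ge0$,
\begin{equation}\label{layer1}
\norm{f\nabla^{k+1}\be}_0\ls\abs f_{L^\infty(\Sigma)}\norm{\nabla^{k+1}\be}_0+\norm{\p_df}_{L^\infty}\norm{\nabla^k\be}_0 .
\end{equation}
Moreover,
\begin{equation}\label{trace}
\abs{(\nabla u,q)}_{L^\infty(\Sigma)}^2\ls\cK .
\end{equation}
\end{lem}

\begin{proof}
We have $\abs{f(x)}\le\abs f_{L^\infty(\Sigma)}+\abs{x_d}\norm{\p_df}_{L^\infty}$. Also $\norm{x_d\nabla^{k+1}\be}_0\ls\norm{\nabla^k\be}_0$, by Plancherel's theorem and
\[
\int_{-b}^0x_d^2\abs\xi^2e^{2\abs\xi x_d}\,dx_d\ls(1+\abs\xi)^{-1}\sim\int_{-b}^0e^{2\abs\xi x_d}\,dx_d .
\]
This gives \eqref{layer1}. On $\Sigma$, the system \eqref{lin} yields
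\[
\p_du_d=G^2-D\cdot u_h,\qquad \p_du_h=-Du_d-(G^3e_d)_h,\qquad q=2\p_du_d+G^3_{dd}.
\]
Since $\abs{G^2}+\abs{G^3}\ls\sqrt\delta\,(\abs{\nabla u}+\abs q)$ pointwise, we get $\abs{\nabla u}+\abs q\ls\abs{Du}$ on $\Sigma$. Now \eqref{trace} follows from $H^2(\Omega)\subset C(\bar\Omega)$.
\end{proof}

\begin{lem}\label{interp}
We have $\cK+\bar\cE_2\ls\sqrt{\cD_0\cD_2}$ and
\begin{equation}\label{R}
\cR_0\ls\cE_0\cD_0+\cK\cF,\qquad \cR_2\ls\cE_0\cD_2+\cD_0\cE_2 .
\end{equation}
\end{lem}

\begin{proof}
The velocity terms of $\bar\cE_2$ are bounded by $\cD_2\le\sqrt{\cD_0\cD_2}$. The Cauchy--Schwarz inequality in the horizontal frequency and \eqref{P} give
\[
\cK+\abs{D^2\eta}_{m-2}^2\ls\norm u_2\norm{D^2u}_2+\abs{D\eta}_{m-1/2}\abs{D^3\eta}_{m-7/2}\ls\sqrt{\cD_0\cD_2}.
\]
The remaining terms of $\bar\cE_2$ are $\abs{\pa\dt\eta}_0^2$ with $\abs\alpha\le m-2$. By \eqref{veq}, $\dt\eta=-D\cdot\int_{-b}^0v_h\,dx_d$, so each is $\ls\norm{D\pa v}_0^2$. This is $\ls\cD_2$ if $\alpha\ne0$, and $\ls\norm v_0\norm{D^2v}_0\ls\sqrt{\cD_0\cD_2}$ if $\alpha=0$.

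Finally, $\norm{\nabla^{4N}\be}_1^2\ls\cF$ and $\norm{\nabla^m\be}_1^2\ls\norm{\nabla^m\be}_2\norm{\nabla^m\be}_0\ls\sqrt{\cE_0\cE_2}$. The latter implies $\cK\norm{\nabla^m\be}_1^2\ls\sqrt{\cE_0\cD_2}\sqrt{\cD_0\cE_2}$, and \eqref{R} follows.
\end{proof}

\subsection{Nonlinear estimates}
A solenoidal field $w$ satisfies $\abs{w_d}_{k-1/2}\ls\norm w_k$ for every integer $k\ge0$. Hence \eqref{veq} and \eqref{P} give
\begin{equation}\label{kin}
\pn{\dt^{i+1}\be}_{k,\ell}\ls\pn{\dt^iv}_{k,\ell}\qquad(i,k\ge0).
\end{equation}

\begin{lem}\label{coef}
For every coefficient $a$,
\begin{equation}\label{a}
\pn a_{r-1,\ell}^2+\pn{\dt a}_{r-2}^2+\pn{\dt\be}_{r-1}^2+\pn{\dt^2\be}_{r-2}^2\ls\cE_\ell .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ebar}, $\pn{\nabla\varphi}_{r-1,\ell}^2\ls\cE_\ell$. Lemma~\ref{prod} extends this bound to geometric coefficients and to $v$. Then \eqref{P} and \eqref{kin} give
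\[
\pn{\dt\be}_{r-1}^2\ls\norm{\dt\be}_0^2+\pn{\dt\be}_{r-1,\ell}^2\ls\cE_\ell+\pn v_{r-1,\ell}^2\ls\cE_\ell .
\]
In particular $\pn{\dt\varphi}_{r-1}^2+\pn{\dt\nabla\varphi}_{r-2}^2\ls\cE_\ell$. By the chain rule and \eqref{prod2}, $\pn{\dt a}_{r-2}^2\ls\cE_\ell$ for geometric $a$ and for the components of $v$. A second use of \eqref{kin} bounds $\pn{\dt^2\be}_{r-2}$, and with it $\pn{\dt^2\varphi}_{r-2}$.
\end{proof}

\begin{lem}\label{nonlin}
We have $\pn G_{r-2,\ell}^2\ls\cE_0\cE_\ell$ and $\pn G_{r-1,\ell}^2\ls\cR_\ell$.
\end{lem}

\begin{proof}
The entries of $G$ are sums of terms $aY$, $a\nabla Y$ and $(\nabla a)Y$. In the last two, $a$ is geometric and $Y$ is an entry of $(\nabla u,q)$. The product rule \eqref{prod2}, with \eqref{Y} and \eqref{a}, gives all the required bounds except the one for $\pn{(\nabla a)Y}_{r-1,\ell}$.

Put $W=\nabla^2\varphi$. By the chain rule, $\nabla a$ is linear in $W$, and each multiplier is a constant plus a geometric coefficient. So \eqref{prod2} gives
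\[
\pn{(\nabla a)Y}_{r-1,\ell}^2\ls\pn{WY}_{r-1,\ell}^2+\cE_\ell\pn{WY}_{r-1}^2 .
\]
For $\ell=0$ the last term is bounded by the one before it. For $\ell=2$ it is $\ls\cE_2\cE_0\cD_0$, because $\pn W_{m-1}\ls\pn\be_{4N}$. It remains to show that $\pn{WY}_{r-1,\ell}^2\ls\cR_\ell$.

Since $\tilde b$ is affine, \eqref{ebar} and \eqref{a} imply
\[
\pn{\nabla W}_{r-3}^2+\pn{\dt W}_{r-3}^2\ls\pn{\nabla^2\be}_{r-2}^2+\pn{\dt\be}_{r-1}^2\ls\cE_\ell .
\]
Consider a Leibniz term $\p^\gamma W\,\p^{\beta-\gamma}Y$ with $\abs\beta\le r-1$ and $\abs\beta-\beta_d\ge\ell$. If $\gamma=0$, its squared $L^2$ norm is $\ls\cE_0\cD_\ell$. If $\gamma\ne0$, it is $\ls\cE_\ell\cD_0$ by the last display and \eqref{prod1}, unless $\gamma=\beta$ is spatial of order $r-1$. In that case $\abs{\p^\gamma W}\ls\abs{\nabla^{r+1}\be}+\abs{\nabla^r\be}$, and Lemma~\ref{layer} gives
\[
\norm{Y\p^\gamma W}_0^2\ls\cK\norm{\nabla^{r+1}\be}_0^2+\norm Y_{W^{1,\infty}}^2\norm{\nabla^r\be}_0^2\ls\cK\norm{\nabla^r\be}_1^2+\cD_0\cE_\ell .\qedhere
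\]
\end{proof}

\section{Energy evolution}

\begin{prop}\label{evol}
For $\ell=0,2$ there is a function $\mathcal B_\ell(t)$ with $\abs{\mathcal B_\ell}\ls\sqrt{\cE_0}\,\cE_\ell$ such that
\[
\frac d{dt}\big(\bar\cE_\ell+\mathcal B_\ell\big)+c\bar\cD_\ell\le C\sqrt{\cR_\ell\cD_\ell}.
\]
\end{prop}

\begin{proof}
Let $\ell\le\abs\alpha\le r$. Apply $\pa$ to \eqref{lin} and test with $w=\pa u$. By \eqref{veq},
\[
\int_\Omega\nabla\pa\be\cdot\pa v=\frac12\frac d{dt}\abs{\pa\eta}_0^2 .
\]
Therefore
\begin{equation}\label{id}
\frac12\frac d{dt}\big(\norm w_0^2+\abs{\pa\eta}_0^2\big)+\frac12\norm{\sg w}_0^2=\mathrm I_\alpha+\mathrm{II}_\alpha,
\end{equation}
where
\[
\mathrm I_\alpha=\int_\Omega\big(\pa G^1\cdot w-\pa G^3:\nabla w+\pa q\,\pa G^2\big),\qquad
\mathrm{II}_\alpha=\int_\Omega\nabla\pa\be\cdot\pa(v-u).
\]
Call a term \emph{admissible} if it is $O(\sqrt{\cR_\ell\cD_\ell})$. We show that the right side of \eqref{id} is admissible, apart from one exact time derivative. Summing over $\alpha$ and using Korn's inequality then proves the proposition.

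\smallskip
\emph{Step 1: $\mathrm I_\alpha$ for $\pa\ne\dt^{r/2}$.}
Either $\abs\alpha\le r-1$, or $\pa$ contains a horizontal derivative. In the second case we move that derivative from $G^1$ to $w$. In both cases
\[
\abs{\mathrm I_\alpha}\ls\pn G_{r-1,\ell}\big(\norm w_1+\norm{\pa q}_0\big),
\]
which is admissible by Lemma~\ref{nonlin}.

\smallskip
\emph{Step 2: $\mathrm I_\alpha$ for $\pa=\dt^j$, $j=r/2$.}
For each product $aY$ in $G^1$ and $G^3$, \eqref{prod1} and \eqref{a} give
\[
\norm{[\dt^j,a]Y}_0^2\ls\pn{\dt a}_{r-2}^2\pn Y_{r-2}^2\ls\cE_\ell\cD_0 .
\]
If $Y$ is an entry of $(\nabla u,\nabla\be)$, then also $\norm{a\dt^jY}_0^2\ls\cE_0\cD_\ell$, where we use \eqref{kin} for $\nabla\be$. Only $Y=\dt u$ and $Y=q$ are left. Thus, up to admissible terms,
\[
\mathrm I_\alpha=\int_\Omega(1-J)\dt w\cdot w+\int_\Omega\dt^jq\,\big((\cM-I_d):\nabla w+\dt^jG^2\big).
\]
The last bracket equals $-Q$, where $Q=[\dt^j,\cM]:\nabla u$. So this expression is
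\begin{equation}\label{parts}
-\frac12\frac d{dt}\mathcal B_\ell+\int_\Omega\Big(\frac12\dt J\abs w^2+\dt^{j-1}q\,\dt Q\Big),\qquad
\mathcal B_\ell:=\int_\Omega\big((J-1)\abs w^2+2\dt^{j-1}q\,Q\big).
\end{equation}
As above, $\norm Q_0^2\ls\cE_\ell\cE_0$, which gives the bound on $\mathcal B_\ell$. The term containing $\dt J$ is admissible. Since $\norm{\dt^{j-1}q}_0^2\ls\cD_\ell$, it suffices to prove $\norm{\dt Q}_0^2\ls\cR_\ell$.

Now $\dt Q$ is a combination of the terms $\dt^i\cM:\nabla\dt^{j+1-i}u$ with $1\le i\le j+1$. For $i\le j$, \eqref{prod1} bounds the squared norm by $\pn{\dt\cM}_{r-2}^2\pn{\nabla u}_r^2\ls\cE_\ell\cD_0$. For $i=j+1$ we use \eqref{kin}, expand $\dt^2v=\dt^2(\cM^Tu)$ and apply \eqref{a}:
\[
\norm{\dt^{j+1}\cM}_0^2\ls\norm{\dt^{j+1}\be}_1^2\ls\pn{\dt^2v}_{r-3}^2\ls\cD_\ell+\cE_\ell\cD_0 .
\]
Multiplying by $\norm{\nabla u}_{L^\infty}^2\ls\cE_0$ gives the claim.

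The quantities $\dt w$ and $\dt^jq$ do not occur in the identity obtained from \eqref{id} and \eqref{parts}. To justify that identity, replace the last time derivative by a difference quotient, integrate by parts in time as above, and pass to the limit.

\smallskip
\emph{Step 3: $\mathrm{II}_\alpha$ for $\abs\alpha\le r-1$ or $\alpha_0\ge1$.}
Here $\norm{\nabla\pa\be}_0^2\ls\cD_\ell$, by the definition of $\cD_\ell$ if $\abs\alpha\le r-1$ and by \eqref{kin} otherwise. Also $\norm{\pa(v-u)}_0^2\ls\cR_\ell$. This is part of Lemma~\ref{nonlin} if $\abs\alpha\le r-1$, and otherwise it follows from
\[
\pn{\dt(au)}_{r-2}^2\ls\pn{\dt a}_{r-2}^2\pn u_{r-2}^2+\pn a_{r-2}^2\pn{\dt u}_{r-2}^2\ls\cE_\ell\cD_0+\cE_0\cD_\ell .
\]

\smallskip
\emph{Step 4: $\mathrm{II}_\alpha$ for $\abs\alpha=r$ and $\alpha_0=0$.}
We have $\diverge(v-u)=-G^2$ in $\Omega$ and $(v-u)_d=-u_h\cdot D\eta$ on $\Sigma$. Hence
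\[
\mathrm{II}_\alpha=\int_\Omega\pa\be\,\pa G^2-\int_\Sigma\pa\eta\,\pa(u_h\cdot D\eta).
\]
The first integral is admissible by Lemma~\ref{nonlin}, because $\norm{\nabla^r\be}_0^2\ls\cD_\ell$. In the second we integrate the transport term by parts and use \eqref{moser}. This bounds it by a constant times
\[
\abs{Du_h}_{L^\infty(\Sigma)}\abs{D^r\eta}_0^2+\abs{D\eta}_{L^\infty(\Sigma)}\abs{D^ru_h}_0\abs{D^r\eta}_0
\ls\sqrt\cK\,\norm{\nabla^r\be}_1\norm{\nabla^r\be}_0+\sqrt{\cD_0\cD_\ell\cE_\ell},
\]
which is admissible.
\end{proof}

\section{Comparison results}

The first equation of \eqref{lin} can be written as
\begin{equation}\label{mom}
-\Delta u+\nabla q=G^1+\nabla G^2+\diverge G^3-\dt u-\nabla\be .
\end{equation}
For $k\ge2$, Lemma~\ref{stokes} and the trace theorem therefore give
\begin{equation}\label{ell}
\norm u_k+\norm q_{k-1}\ls\norm{(\dt u,\nabla\be,G^1)}_{k-2}+\norm{(G^2,G^3)}_{k-1}.
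\end{equation}
The same estimate holds with any $\pa$ applied to every term.

\subsection{Energy and dissipation comparison}

\begin{thm}\label{comp}
For $\ell=0,2$ we have $\cE_\ell\ls\bar\cE_\ell$ and $\cD_\ell\ls\bar\cD_\ell+\cR_\ell$.
\end{thm}

\begin{proof}
Let $\rho=r$ or $r+1$. Use \eqref{ell} with $\pa=\dt^j$ and $k=\rho-2j$, for $j$ descending from $r/2-1$ to $\ell/2$. If $\ell=2$, use it once more with $\pa=D^2$ and $k=\rho-2$. At each step the term $\dt\pa u$ has already been estimated, except at the first. By \eqref{equiv},
\begin{equation}\label{ell2}
\pn u_{\rho,\ell}^2+\pn{(q,\nabla q)}_{\rho-2,\ell}^2\ls\norm{\dt^{r/2}u}_{\rho-r}^2+\pn{\nabla\be}_{\rho-2,\ell}^2+\pn G_{\rho-2,\ell}^2 .
\end{equation}
For $\rho=r$, \eqref{ebar} and Lemma~\ref{nonlin} give $\cE_\ell\ls\bar\cE_\ell+\delta\cE_\ell$, which proves the first claim.

For the second claim we take $\rho=r+1$ and write $v=u+(v-u)$. By Lemma~\ref{nonlin}, it suffices to show that $\pn{\nabla\be}_{r-1,\ell}^2\ls\bar\cD_\ell+\cR_\ell$. If $w\in H^1(\Omega)$ is solenoidal and vanishes on $\Sigma_b$, then \eqref{lin} implies
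\[
\int_\Sigma\eta w_d=\int_\Omega\big((G^1-\dt u)\cdot w-(\sg u+G^3):\nabla w\big).
\]
Choose $w=(-\p_dZ,D\cdot Z)$ with $Z=\tilde b^2\cP(\Lambda^{-1}D\eta)$. The left side is then $-\abs{D\eta}_{-1/2}^2$, and $\norm w_0+\norm{\Lambda^{-1}\nabla w}_0\ls\abs{D\eta}_{-1/2}$ by \eqref{P}. Consequently
\[
\norm{\nabla\be}_0\sim\abs{D\eta}_{-1/2}\ls\norm{(\dt u,G^1)}_0+\norm{\Lambda(\nabla u,G^3)}_0 .
\]
The same holds after applying $\pa$ with $\ell\le\abs\alpha\le r-1$. If $\dt\pa$ has the odd order $r+1$, it contains a horizontal derivative, so $\norm{\dt\pa u}_0^2\ls\bar\cD_\ell$ in every case. Hence $\norm{\nabla\pa\be}_0^2\ls\bar\cD_\ell+\cR_\ell$. Summing over $\alpha$ and using \eqref{P} completes the proof.
\end{proof}

\subsection{Anisotropic comparison}
The next result is not needed for global existence. It converts the decay of $\cE_2$ into the rates stated in Theorem~\ref{main}.

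\begin{thm}\label{aniso}
We have $\norm u_m^2\ls\sqrt{\cE_0\cE_2}$ and $\norm{Du}_{m-1}^2+\mathfrak E_{N+2,2}\ls\cE_2$.
\end{thm}

\begin{proof}
Put $L=\sqrt{\cE_2}$ and $P=\norm u_m+\norm q_{m-1}+\norm{\nabla\be}_{m-1}+L$. By \eqref{ebar} and \eqref{a}, every coefficient satisfies
\[
\norm a_{m-1}\ls\sqrt\delta,\qquad \norm{\nabla a}_{m-2}\ls P,
\]
and $\norm{(v,\dt\varphi)}_{m-1}\ls P$. Also $\norm Y_{m-2}\ls P$, and $\norm Y_{m-1}\ls P$ for the entries of $(\nabla u,q)$. All products below are estimated in the algebras $H^k(\Omega)$, $k\ge2$.

Estimate \eqref{ell} with $k=m$ gives $P\ls L+\norm{\nabla\be}_{m-1}+\sqrt\delta P$. Since $\norm{\nabla\be}_{m-1}^2\ls\norm\be_m\norm{\nabla^2\be}_{m-2}$, we obtain
\[
P^2\ls\sqrt{\cE_0\cE_2}\ls L .
\]
This proves the first claim.

Next let $S=\norm{Du}_{m-1}+\norm{Dq}_{m-2}$, and use \eqref{ell} with $\pa=D$ and $k=m-1$. Writing $D(aY)=(Da)Y+aDY$, we find $S\ls L+P^2+\sqrt\delta S$. Thus $S\ls L$.

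The equation $\cM:\nabla u=0$ reads $\p_du_d=D\varphi\cdot\p_du_h-JD\cdot u_h$. With Poincar\'e's inequality it gives $\norm{u_d}_m\ls S+P^2\ls L$. The vertical momentum equation is
\[
K\p_dp=\Delta_\cA u_d-\dt^\cA u_d-u\cdot\nabla_\cA u_d,
\]
so $\norm{\p_dp}_{m-2}\ls\norm{u_d}_m+\norm{\dt u_d}_{m-2}\ls L$. Together with the bounds on $Dq$ and $\nabla^2\be$, this gives $\norm{\nabla^2(p,q)}_{m-3}\ls L$.

To estimate $\p_d^3u$, apply $\p_d$ to \eqref{mom} and take the $H^{m-3}$ norm. A nonlinear term is $O(P^2)$ if a derivative falls on its coefficient, or if that coefficient is $v$ or $\dt\varphi$. Every other nonlinear term is a coefficient times an entry of $(\nabla^3u,\nabla^2q,\nabla\dt u,\nabla^2\be)$. Hence
\[
\norm{\nabla^3u}_{m-3}\ls S+L+P^2+\sqrt\delta\norm{\nabla^3u}_{m-3},
\]
and so $\norm{\nabla^3u}_{m-3}\ls L$.

Since $p=q+\be$ and $2(N+2)\le m$, the remaining terms of $\mathfrak E_{N+2,2}$ are bounded directly by $\cE_2$, using \eqref{ebar}.
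\end{proof}

\section{A priori estimates}\label{sec:apriori}

By Theorem~\ref{comp}, the function $E_\ell=\bar\cE_\ell+\mathcal B_\ell$ satisfies $E_\ell\sim\bar\cE_\ell\sim\cE_\ell$. Proposition~\ref{evol}, Theorem~\ref{comp} and Young's inequality give $\frac d{dt}E_\ell+c\cD_\ell\le C\cR_\ell$. We insert \eqref{R} and absorb $\cE_0\cD_\ell\le\delta\cD_\ell$ to obtain
\begin{align}
\frac d{dt}E_0+c\cD_0&\le C\cK\cF,\label{high}\\
\frac d{dt}E_2+c\cD_2&\le C\cD_0E_2.\label{low}
\end{align}

\subsection{Decay estimate of $\cE_2$}

\begin{prop}\label{decay}
Under \eqref{small},
\[
\sup_{[0,T]}(1+t)^2\cE_2+\int_0^T\big((1+t)^2\cD_2+(1+t)\cK\big)\,dt\ls\cH(T).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{interp},
\[
2(1+t)E_2\le C(1+t)\sqrt{\cD_0\cD_2}\le\frac c2(1+t)^2\cD_2+C\cD_0 .
\]
Multiplying \eqref{low} by $(1+t)^2$ therefore gives
\[
\frac d{dt}\big((1+t)^2E_2\big)+\frac c2(1+t)^2\cD_2\le C\cD_0\,(1+t)^2E_2+C\cD_0 .
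\]
Since $\int_0^T\cD_0\,dt\le\delta$, Gronwall's lemma bounds the terms with $\cE_2$ and $\cD_2$. By Lemma~\ref{interp} again, $(1+t)\cK\ls\cD_0+(1+t)^2\cD_2$.
\end{proof}

\subsection{Bounded estimate of $\cE_0$ and growth estimate of $\cF$}
Put $\cZ(T)=\sup_{[0,T]}\cF/(1+t)$, which is finite.

\begin{prop}\label{bound}
Under \eqref{small}, $\cH(T)+\cZ(T)\le C_1\cI$ for a universal constant $C_1$.
\end{prop}

\begin{proof}
Proposition~\ref{decay} gives $\int_0^T\cK\cF\,dt\ls\delta\cZ(T)$. Since $\cE_0(0)\ls\cI$, integrating \eqref{high} yields
\begin{equation}\label{H}
\cH(T)\ls\cI+\delta\cZ(T).
\end{equation}
Next apply $\Lambda^{4N+1/2}$ to $\dt\eta+u_h\cdot D\eta=u_d$ and test with $\Lambda^{4N+1/2}\eta$. By \eqref{kp} and the trace theorem,
\[
\frac d{dt}\cF\ls\big(\abs u_{4N+1/2}+\abs{Du_h}_{L^\infty(\Sigma)}\sqrt{\cF}\big)\sqrt{\cF}\ls\big(\sqrt{\cD_0}+\sqrt{\cK\cF}\big)\sqrt{\cF}.
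\]
Integrating the resulting inequality for $\sqrt{\cF}$ and using the Cauchy--Schwarz inequality, we get
\[
\cF(t)\ls\cF(0)+t\int_0^t(\cD_0+\cK\cF)\,d\tau .
\]
Thus $\cZ(T)\ls\cI+\cH(T)+\delta\cZ(T)$. For small $\delta$, this and \eqref{H} prove the claim.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: global existence.}
Suppose that the solution exists on $[0,T]$ and that $\cH(T)+\cZ(T)\le C_1\cI$. Enlarging $C_1$, we may assume that this holds for $T=0$. Its value at time $T$ satisfies the compatibility conditions, and $\cF(T)\le C_1\cI(1+T)$.

If $\varepsilon_0$ is small, Theorem~\ref{lwp} extends the solution by the time $T_1=T_0/(1+T)$, and $T_1\cF(T)\le C_1\cI$. As long as $\cE_0$ is small, we have $\cD_0\ls\mathfrak D_{2N}+\mathbb D_{2N}+\cE_0$. Hence \eqref{lwp1} gives $\cH(T+T_1)\le C_2\cI$, with $C_2$ independent of $T$. If $C_2\varepsilon_0\le\delta$, Proposition~\ref{bound} restores the bound $\cH+\cZ\le C_1\cI$ at time $T+T_1$.

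The iterates of $T\mapsto T+T_0/(1+T)$ tend to infinity, so the solution is global. It is unique by Theorem~\ref{lwp}. Propositions~\ref{decay} and \ref{bound} give
\begin{equation}\label{final}
\sup_{t\ge0}\Big(\cE_0+\frac{\cF}{1+t}+(1+t)^2\cE_2\Big)+\int_0^\infty\cD_0\,dt\ls\cI .
\end{equation}

\smallskip
\emph{Step 2: pointwise decay.}
By Theorem~\ref{aniso} and \eqref{final},
\begin{equation}\label{rates}
(1+t)\norm u_m^2+(1+t)^2\big(\norm{Du}_{m-1}^2+\mathfrak E_{N+2,2}\big)\ls\cI .
\end{equation}
Sobolev embedding and \eqref{trace} now bound the last three terms of \eqref{main2}. For the first term, let $f$ be a function on $\mathbb R^{d-1}$ and $0<\lambda\le1$. Splitting $\int\abs{\hat f}\,d\xi$ at $\abs\xi=\lambda$ gives
\[
\abs f_{L^\infty}\ls\lambda^{1-\kappa_d}\abs f_0+\lambda^{-\kappa_d}\abs{Df}_1 .
\]
We apply this to $u,\nabla u,\nabla^2u$ on each horizontal slice, with $\lambda=(1+t)^{-1/2}$. By \eqref{rates},
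\begin{equation}\label{sup}
\norm u_{C^2(\bar\Omega)}^2\ls\lambda^{2-2\kappa_d}\norm u_3^2+\lambda^{-2\kappa_d}\norm{Du}_4^2\ls\cI(1+t)^{\kappa_d-2}.
\end{equation}
This proves \eqref{main2}.

\smallskip
\emph{Step 3: the bound on $\mathcal G_{2N}$.}
Estimates \eqref{ebar}, \eqref{final} and \eqref{rates} control every term of $\mathcal G_{2N}(\infty)$ except the integrals of $\mathfrak D_{2N}$ and $\mathbb D_{2N}$. From $p=q+\be$, \eqref{P} and \eqref{kin} we get
\[
\mathfrak D_{2N}\ls\cD_0+\pn{\dt v}_{4N-1}^2,\qquad \mathbb D_{2N}\ls\cD_0+\norm v_{4N}^2 .
\]
By \eqref{tame}, \eqref{final} and \eqref{sup},
\[
\norm v_{4N}^2\ls\norm u_{4N}^2+\norm u_{L^\infty}^2\cF\ls\norm u_{4N}^2+\cI(1+t)^{\kappa_d-1}.
\]
Hence $\int_0^\infty(1+t)^{-\vartheta-\kappa_d}\mathbb D_{2N}\,dt\ls\cI$. The same inequality shows that $\norm v_{4N}\ls1$. By \eqref{kin} and \eqref{a},
\[
\pn{\dt\be}_{4N}\ls\norm v_{4N}+\pn{\dt v}_{4N-2}\ls1 .
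\]
Therefore
\[
\pn{\dt v}_{4N-1}^2\ls\pn{\dt u}_{4N-1}^2+\pn{\dt\be}_{4N}^2\pn u_{4N-1}^2\ls\cD_0,
\]
so $\int_0^\infty\mathfrak D_{2N}\,dt\ls\cI$. This proves \eqref{main1}.
\end{proof}

\appendix
\section{Analytic tools}\label{app}

\subsection{Poisson integral}
For a function $f$ on $\Sigma$, define $\cP f$ by its horizontal Fourier transform:
\begin{equation}\label{poisson}
\widehat{\cP f}(\xi,x_d)=e^{\abs\xi x_d}\hat f(\xi).
\end{equation}
Since $\int_{-b}^0e^{2\abs\xi x_d}dx_d\sim(1+\abs\xi)^{-1}$, we have for all integers $k\ge0$
\begin{equation}\label{P}
\norm{\nabla^k\cP f}_0\sim\norm{D^k\cP f}_0\sim\abs{D^kf}_{-1/2},\qquad \norm{\cP f}_k\sim\abs f_{k-1/2}.
\end{equation}

\subsection{Product estimates}

\begin{lem}\label{prod}
If $\abs\beta\le k$, $\abs\gamma\le k'$ and $\abs\beta+\abs\gamma\le k+k'-2$, then
\begin{equation}\label{prod1}
\norm{\p^\beta f\,\p^\gamma g}_0\ls\pn f_k\pn g_{k'}.
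\end{equation}
If $\ell\in\{0,2\}$ and $k\ge\ell+2$, then
\begin{equation}\label{prod2}
\pn{fg}_{k,\ell}\ls\pn f_{k,\ell}\pn g_k+\pn f_k\pn g_{k,\ell}.
\end{equation}
For such $k$, if $a$ is analytic near $0$, $a(0)=0$ and $\pn f_k$ is small, then $\pn{a(f)}_{k,\ell}\ls\pn f_{k,\ell}$.
\end{lem}

\begin{proof}
Since $d\le3$, we have $\norm{fg}_0\ls\norm f_i\norm g_j$ for integers $i,j\ge0$ with $i+j\ge2$. This gives \eqref{prod1}, and hence \eqref{prod2} for $\ell=0$. For $\ell=2$, use \eqref{equiv} and apply the case $\ell=0$, at order $k-2$, to the Leibniz terms of $\dt(fg)$ and $D^2(fg)$. The mixed term $Df\,Dg$ is handled by $\pn{Df}_{k-2}^2\ls\pn f_{k-2}\pn{D^2f}_{k-2}$ and the same inequality for $g$. Finally, \eqref{prod2} bounds a monomial of degree $i$ in $f$ by $(C\pn f_k)^{i-1}\pn f_{k,\ell}$, so the power series of $a$ can be summed.
\end{proof}

\subsection{Commutator estimates}
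We use Moser's inequalities \cite[Proposition 2.1]{M} and the Kato--Ponce inequality \cite[Lemma X1]{KP}. For an integer $k\ge1$, a horizontal index $\alpha$ of order $k$, and $s>0$, they state that
\begin{align}
\norm{fg}_k&\ls\norm f_{L^\infty}\norm g_k+\norm f_k\norm g_{L^\infty},\label{tame}\\
\abs{[\pa,f]g}_0&\ls\abs{Df}_{L^\infty}\abs{D^{k-1}g}_0+\abs{D^kf}_0\abs g_{L^\infty},\label{moser}\\
\abs{[\Lambda^s,f]g}_0&\ls\abs{Df}_{L^\infty}\abs g_{s-1}+\abs f_s\abs g_{L^\infty}.\label{kp}
\end{align}

\subsection{Korn and Stokes estimates}
The following are classical; see \cite[Lemmas 2.7 and 3.3]{B1} and the appendix of \cite{GTinf}.

\begin{lem}\label{stokes}
Let $w=0$ on $\Sigma_b$. If $w\in H^1(\Omega)$, then $\norm w_1\ls\norm{\sg w}_0$. If $k\ge2$, $w\in H^k(\Omega)$ and $\pi\in H^{k-1}(\Omega)$, then
\[
\norm w_k+\norm\pi_{k-1}\ls\norm{\nabla\pi-\Delta w}_{k-2}+\norm{\diverge w}_{k-1}+\abs{(\pi I_d-\sg w)e_d}_{k-3/2}.
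\]
\end{lem}

\subsection{Local well-posedness}
The next result is due to Guo and Tice \cite[Theorem 1.1]{GTlwp}. It is written there for $d=3$. The proof carries over to $d=2$, and, as in \cite{W}, we use it in both dimensions.

\begin{thm}\label{lwp}
Let $N\ge3$. There are $\delta_0,T_0\in(0,1)$ with the following property. Suppose that $u_0\in H^{4N}(\Omega)$ and $\eta_0\in H^{4N+1/2}(\Sigma)$ satisfy the compatibility conditions, and that
\[
\norm{u_0}_{4N}^2+\abs{\eta_0}_{4N}^2\le\delta_0,\qquad 0<T\le T_0\min\{1,\abs{\eta_0}_{4N+1/2}^{-2}\}.
\]
Then \eqref{geo} has a solution on $[0,T]$ that attains the data, with $\cF$ bounded and
\begin{equation}\label{lwp1}
\sup_{[0,T]}(\mathfrak E_{2N}+\mathbb E_{2N})+\int_0^T(\mathfrak D_{2N}+\mathbb D_{2N})\,dt\ls\norm{u_0}_{4N}^2+\abs{\eta_0}_{4N}^2+T\abs{\eta_0}_{4N+1/2}^2 .
\end{equation}
The solution is continuous in time in the norms making up $\mathfrak E_{2N}+\mathbb E_{2N}$, and it is unique among solutions for which these norms are bounded.
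\end{thm}

\end{document}
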